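\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\mm}[1]{{\mathbf{#1}}}
\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\cal F}}

\begin{document}

\title{Exact stationary correlations of the Lieb-Liniger gas quenched from a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all equal-time correlation functions, at every repulsive coupling $\gamma$, in the generalized Gibbs ensemble that describes the Lieb-Liniger gas after a quench from an ideal condensate. The ensemble factorizes into three continuous matrix product operators with infinite-dimensional auxiliary spaces. In the thermodynamic limit these reduce to a $2\times2$ Mathieu-type operator whose leading eigenfunction is elementary. The local $K$-body correlations are $g_K=I_{2K-1}(8/\sqrt\gamma)/I_1(8/\sqrt\gamma)$. We also obtain the one-body density matrix, the momentum distribution, the pair correlation and the counting statistics of any interval.
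\end{abstract}

\maketitle

{\em Introduction.--}
The Lieb-Liniger gas \cite{LL,KBI} is the basic solvable model of interacting bosons in one dimension, and the setting of landmark experiments on the absence of thermalization \cite{cradle}. After a quench such a system is expected to approach a generalized Gibbs ensemble (GGE) \cite{rigol}. The standard example starts from an ideal condensate of density $n$ and suddenly switches on a repulsion $c=\gamma n$. De Nardis, Wouters, Brockmann and Caux \cite{DWBC} found its stationary rapidity distribution exactly, using the quench action \cite{CE}.

The correlation functions of this state have proved much harder. The local correlations $g_2$ and $g_3$ were evaluated numerically and in the two limits of $\gamma$ \cite{kormos,DWBC}. General formulas for $g_K$ involve $K$-fold integrals \cite{pozsgay} or $2K-1$ linear integral equations \cite{BPC}. At nonzero separation there are closed results for $\gamma=\infty$ \cite{KCC} and the first terms of a $1/c$ expansion \cite{GE}. At finite coupling the density and field correlators have been computed numerically, from few-body wave functions \cite{zill} and from form factor sums \cite{DWBC,CC}. To our knowledge, no exact solution at finite $\gamma$ has been available.

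Here we give such a solution, for all equal-time correlation functions and all $\gamma>0$. We write the ensemble as a product of Baxter-type operators. Related operators are known for the $q$-boson lattice \cite{korff}, and we prove the continuum statement that we need. Multiplying matrix product operators and passing to the tensor product of their infinite-dimensional auxiliary spaces is a technique familiar from boundary-driven chains \cite{prosen,PP}. Our factors are continuous matrix products in the sense of Ref.~\cite{cMPS}.

We measure lengths in units of $1/c$. On a ring of length $L$ the Hamiltonian is
\begin{equation}
H=\int_0^L\dd x\,\bigl(\partial_x\psi^\dagger\partial_x\psi+\psi^\dagger\psi^\dagger\psi\psi\bigr).
\end{equation}
Put $\omega(\lambda)=1+\ii/\lambda$. For $x_1<\dots<x_N<x_1+L$ the Bethe wave functions are
\begin{equation}
\Psi_\lambda(x)=\sum_{\sigma\in S_N}\prod_{j<l}\omega(\lambda_{\sigma j}-\lambda_{\sigma l})\prod_j e^{\ii\lambda_{\sigma j}x_j},
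\label{eq:bethe}
\end{equation}
with distinct real rapidities obeying
\begin{equation}
e^{\ii\lambda_jL}=\prod_{l\ne j}\frac{\omega(\lambda_j-\lambda_l)}{\omega(\lambda_l-\lambda_j)}.
\label{eq:BE}
\end{equation}
They form an orthogonal basis of the $N$-particle space \cite{dorlas}. We denote the normalized states by $|\lambda\rangle$.

The stationary state is fixed by Eq.~(21) of Ref.~\cite{DWBC}, with $\tau=1/\gamma$. That equation is the Yang-Yang equation \cite{MC} of the ensemble
\begin{equation}
\begin{gathered}
\rho_{L,y}\propto\sum_N\sum_\lambda\prod_{j=1}^N w_y(\lambda_j)\,|\lambda\rangle\langle\lambda|,\\
w_y(\lambda)=\frac{\tau^2}{(\lambda^2+y^2)(\lambda^2+\frac14)},
\end{gathered}
\label{eq:GGE}
\end{equation}
at $y=0$. The parameter $y\in(0,\frac12]$ regulates the pole at $\lambda=0$, and we define
\begin{equation}
\langle O\rangle=\lim_{y\downarrow0}\lim_{L\to\infty}\tr\rho_{L,y}O .
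\label{eq:state}
\end{equation}
Our results are theorems about the state (\ref{eq:state}), including the existence of the limits. That the time-evolved condensate relaxes to this state is the quench action prediction, which we do not prove here.

{\em The Baxter operators.--}
Let $E_y(k)=yk+\frac12k(k-1)$. Place $N$ inputs and $N$ outputs on the ring. A {\em profile} is a periodic integer-valued step function $k(s)$ that rises by one at each input and drops by one at each output. Its weight is
\begin{equation}
\exp\Bigl(-\int_0^L E_y(k(s))\,\dd s\Bigr)\prod_{\rm outputs}\nu(k^-),
\end{equation}
where $k^-$ is the height just to the left of the output. Summing the weights over profiles gives a kernel. It acts on wave functions by integration over the ordered inputs. We use two such operators:
\begin{align*}
R:&\quad \nu(k)=k,\quad k\ge0;\\
C:&\quad \nu(k)=1,\quad k\in\mathbb Z,\quad y=\tfrac12 .
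\end{align*}
The kernel of $C$ is the Boltzmann weight of the one-dimensional Coulomb gas \cite{EL}, with inputs and outputs as opposite charges.

\smallskip\noindent
{\em Lemma 1:} Each $\Psi_\lambda$ is an eigenfunction of $R$ and of $C$, with eigenvalue
\begin{equation}
\sum_k e^{-LE_y(k)}\prod_{j=1}^N\Bigl[\frac{\nu(k+1)}{y+k+\ii\lambda_j}-\frac{\nu(k)}{y+k-1+\ii\lambda_j}\Bigr].
\label{eq:eig}
\end{equation}

\noindent
{\em Proof.} We need a symmetrization identity of a type standard for the delta Bose gas \cite{PS}:
\begin{equation}
\sum_{\sigma\in S_m}\frac{\prod_{j<l}\bigl(1-\frac1{z_{\sigma j}-z_{\sigma l}}\bigr)}{\prod_{j=1}^m\sum_{l\le j}(z_{\sigma l}+l-1)}=\prod_{j=1}^m\frac1{z_j}.
\label{eq:sym}
\end{equation}
It follows by induction, on fixing $\sigma m$ and using
\[
\sum_jz_j\prod_{l\neq j}\Bigl(1+\frac1{z_j-z_l}\Bigr)=\sum_jz_j+\binom m2 .
\]
The last equation compares the residues of $z\prod_l[1+1/(z-z_l)]$ with its expansion at infinity. If $z_j-\ii\lambda_j$ is independent of $j$, the numerator in (\ref{eq:sym}) is the Bethe amplitude in (\ref{eq:bethe}).

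Fix the outputs $x_1<\dots<x_N$ and put $x_{N+1}=x_1+L$. Suppose that an interval $(\alpha,\beta)$ between consecutive outputs starts at height $k_0$ and contains inputs $s_1<\dots<s_m$. For each plane wave in (\ref{eq:bethe}) the integrand is proportional to $\prod_je^{b_js_j}$, where $b_j=y+k_0+j-1+\ii\mu_j$ and $\mu_j$ is the rapidity carried by $s_j$. The integral over the inputs is
\[
\sum_{l=0}^m\frac{(-1)^l\,e^{\alpha(b_1+\dots+b_l)+\beta(b_{l+1}+\dots+b_m)}}{\prod_{j\le l}(b_j+\dots+b_l)\prod_{j>l}(b_{l+1}+\dots+b_j)} .
\]
Thus $l$ rapidities attach to the left end and the others to the right end. Call $k=k_0+l$ the {\em middle height}. Sum over the orderings within each of the two groups, using (\ref{eq:sym}) on the right and its mirror image $z\to-z$ on the left. The interval then contributes
\begin{equation}
e^{-(\beta-\alpha)E_y(k)}\prod_{\rm left}\frac{-e^{\ii\lambda\alpha}}{y+k-1+\ii\lambda}\prod_{\rm right}\frac{e^{\ii\lambda\beta}}{y+k+\ii\lambda}.
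\label{eq:interval}
\end{equation}
If an intermediate denominator vanishes, (\ref{eq:interval}) follows by continuity in $y\in(0,1)$.

There remains a factor $\omega(P,Q)=\prod_{\lambda\in P,\mu\in Q}\omega(\lambda-\mu)$ for each group $P$ lying to the left of a group $Q$. By (\ref{eq:BE}), the group attached to $x_{N+1}$ may be moved to the far left and attached to $x_1$.

Now fix all the middle heights and the set of rapidities attached to each output. For $R$, a profile of nonzero weight cannot pass from $0$ to $-1$, so the restriction $k\ge0$ only restricts the middle heights. Consider an output that carries $m$ rapidities, with middle height $k$ on its left and hence $k+m-1$ on its right. Write $z=y+k+\ii\lambda$. Summing over the side from which each rapidity is attached gives
\begin{equation}
J_m=\sum_{P\sqcup Q}\omega(P,Q)\,\nu(k+|P|)\prod_P\frac1z\prod_Q\frac{-1}{z+m-2}.
\end{equation}
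We claim that $J_m=0$ for $m\ge2$. Define
\[
D_m(t,h;z)=\sum_{P\sqcup Q}t^{|P|}(-1)^{|Q|}\omega(P,Q)\prod_P(z+h)\prod_Qz .
\]
Since $\nu$ is affine, it suffices to show that $D_m(t,m-2;z)$ has a double zero at $t=1$.

The function $D_m$ is symmetric in the $z_j$, so its simple poles cancel. It is therefore a polynomial, affine in $z_m$. Its slope in $z_m$ and its value at $z_m=0$ give
\begin{align*}
D_m(t,h;z)={}&(t-1)z_mD_{m-1}(t,h;z')\\
&+t\,h\,D_{m-1}(t,h-1;z'+1),
\end{align*}
where $z'=(z_1,\dots,z_{m-1})$. Hence $D_m(1,h;z)=h(h-1)\cdots(h-m+1)$. For $h=m-2$ this shows that the first term is $O((t-1)^2)$. The second term vanishes for $m=2$ and is $O((t-1)^2)$ by induction for $m>2$. This proves the claim.

There are $N$ rapidities and $N$ outputs, so only terms with exactly one rapidity at every output survive. All middle heights then coincide, and $J_1$ is the bracket in (\ref{eq:eig}). The remaining factors reassemble into $\Psi_\lambda(x)$. $\square$

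\smallskip
For $R$ and $C$ the bracket in (\ref{eq:eig}) equals, respectively,
\[
\frac{y-1+\ii\lambda}{(y+k+\ii\lambda)(y+k-1+\ii\lambda)},\qquad
\frac{-1}{(k+\ii\lambda)^2-\frac14}.
\]
Both are largest in modulus at $k=0$, where they are $1/(y+\ii\lambda)$ and $1/(\lambda^2+\frac14)$. The eigenvalue of $C$ is real. Consequently
\begin{equation}
\tilde\rho=\tau^{2N}\,C\,R^\dagger R
\label{eq:factor}
\end{equation}
has the real eigenvalues $[1+O(e^{-yL})]\prod_jw_y(\lambda_j)$, with an error that is uniform in $N$ and in $\lambda$.

{\em The transfer operator.--}
Let $\FF$ be the space of functions of two variables with orthonormal basis $u^av^b/\sqrt{a!b!}$, $a,b\ge0$. Define
\begin{equation}
\begin{gathered}
\HH_q=\tau(u+v)+\partial_u\partial_v-V_q,\\
V_q=E_y(a)+E_y(b)+\tfrac12(b-a+q)^2,
\end{gathered}
\label{eq:Hq}
\end{equation}
where $V_q$ is diagonal on monomials. For $y$ in a bounded real interval there are constants $\delta,M>0$ with
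\begin{equation}
V_q\ge\delta(a^2+b^2+q^2)-M .
\label{eq:coercive}
\end{equation}
The other terms of $\HH_q$ are bounded relative to $1+a+b$, and they change $a$ and $b$ by at most one. Hence $\HH_q$ generates an analytic semigroup that depends analytically on the parameters \cite{kato}. For $x>0$, $e^{x\HH_q}$ maps $\FF$ into the domain of every power of $a+b$. In particular it is trace class, and insertions of $u$ cause no domain problems.

The off-diagonal elements of $\HH_q$ are nonnegative and connect all monomials. The Perron-Frobenius theorem for compact irreducible positive semigroups \cite{positive} then gives a simple real eigenvalue $p_q$ with positive left and right eigenvectors. The rest of the spectrum has strictly smaller real part, and no other eigenvalue has a positive eigenvector. We write $\ell$ and $r$ for the left and right eigenvectors at $q=0$.

Consider a normal-ordered product $O$ of $K$ fields $\psi^\dagger$ and $K$ fields $\psi$, located at $x_1\le\dots\le x_{2K}$. Products with unequal numbers of the two fields have zero expectation. Let $q_j$ be the number of $\psi^\dagger$ minus the number of $\psi$ among the first $j$ points. Put $O_j=\tau u$ if the field at $x_j$ is $\psi^\dagger$, and $O_j=1$ otherwise.

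\smallskip\noindent
{\em Lemma 2:} For every real $y$ and $q\ne0$ one has $p_q<p_0$. The limits (\ref{eq:state}) exist, and
\begin{equation}
\langle O\rangle=\frac{\ell(O_{2K}T_{2K-1}\cdots T_2O_2T_1O_1r)}{\ell(r)},
\label{eq:MPO}
\end{equation}
where $T_j=\exp[(x_{j+1}-x_j)(\HH_{q_j}-p_0)]$ and everything is evaluated at $y=0$.

\smallskip\noindent
{\em Proof.} Replace the first two terms of $V_q$ by $E_{y_1}(a)+E_{y_2}(b)$. Call the leading eigenvalue $P(y_1,y_2,q)$, and put $p(y)=P(y,y,0)$. This eigenvalue is the growth rate in $x$ of the return amplitude $\langle1|e^{x\HH_q}|1\rangle$. The amplitude is a sum over pairs of paths $a(s),b(s)$ that share their set $S$ of downward steps. With a Brownian motion $B$, write
\[
e^{-\frac12\int(b-a+q)^2\dd s}=\mathbb E\,e^{\ii\int(b-a+q)\dd B}.
\]
At fixed $S$ and $B$ the two path sums separate. The amplitude becomes $\mathbb E\int\dd S\,e^{\ii qB(x)}\,\overline{\Phi_{y_1}}\,\Phi_{y_2}$, where $\Phi_y(S,B)$ is the sum over a single path. The Cauchy-Schwarz inequality gives
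\[
2P(y_1,y_2,q)\le p(y_1)+p(y_2).
\]
Completing the square in $V_q$, we find for every real $t$
\begin{align*}
p_q&=P(y-t,y+t,q-t)-tq+\tfrac12t^2\\
&\le p(y)-tq+O(t^2),
\end{align*}
because $p$ is analytic. A small $t$ with the sign of $q$ proves $p_q<p_0$.

Next we evaluate $\tr\tilde\rho\,O$. In each $N$-particle sector the kernel of $\tilde\rho$ is continuous, and for large $L$ it is positive definite. By Mercer's theorem we may use this kernel pointwise, also at coinciding points. Let $a,b,k$ be the heights of $R,R^\dagger,C$. Reading the ring from left to right, we meet three kinds of contraction:
\begin{enumerate}
\item An output of $R$ is an input of $R^\dagger$. This lowers $a$ and $b$, with weight $ab$.
\item An output of $R^\dagger$ is an input of $C$. This raises $b$ and $k$, and we give it weight $\tau$.
\item An output of $C$ is an input of $R$, through the trace. This lowers $k$ and raises $a$, and we give it weight $\tau$.
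\end{enumerate}
All three conserve $q=k+a-b$. Their sum is the Dyson series of the semigroup generated by (\ref{eq:Hq}).

A field $\psi$ is an uncontracted output of $C$, so it only lowers $q$. A field $\psi^\dagger$ is an uncontracted input of $R$. It raises $a$ and $q$, and it carries one of the $K$ remaining factors of $\tau$. Therefore $\tr\tilde\rho=\sum_{q\in\mathbb Z}\tr e^{L\HH_q}$, and $\tr\tilde\rho\,O$ is the same sum with the insertions $O_j$ and the shifted labels $q+q_j$.

Each fixed $q\neq0$ is exponentially negligible as $L\to\infty$, since $p_q<p_0$. All path weights are positive. So (\ref{eq:coercive}) bounds the terms with large $|q|$ by a constant times $e^{L[M'-\delta(|q|-K)^2]}$, with $M'$ independent of $q$ and $L$, and their sum is negligible too. The term $q=0$ gives (\ref{eq:MPO}) for $\tilde\rho/\tr\tilde\rho$ at fixed $y>0$.

Finally write $O=A_1^\dagger A_2$, with $A_1,A_2$ products of fields $\psi$. By the uniform eigenvalue estimate after (\ref{eq:factor}) and Cauchy-Schwarz, replacing $\tilde\rho/\tr\tilde\rho$ by $\rho_{L,y}$ changes the expectation of $O$ by at most $O(e^{-yL})$ times the geometric mean of the expectations of $A_1^\dagger A_1$ and $A_2^\dagger A_2$. These stay bounded as $L\to\infty$, by what we have just shown. The right side of (\ref{eq:MPO}) is analytic in $y$, so we may let $y\downarrow0$. $\square$

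{\em Closed form of the correlation functions.--}
At $y=0$ the problem in two variables collapses to a circle. Let $\mm f=(f_0,f_1)$ be a pair of $2\pi$-periodic functions of $\theta$, and let $D=-\ii\partial_\theta$. Define
\begin{equation}
\begin{gathered}
\mm H_q=\begin{pmatrix}h_q&1\\ \frac14D^2+\tau\cos\theta&h_q\end{pmatrix},\quad
\mm U=e^{\ii\theta}\begin{pmatrix}1&0\\ \frac12&1\end{pmatrix},\\
h_q=-D^2+qD-\tfrac12q^2+2\tau\cos\theta .
\end{gathered}
\label{eq:circle}
\end{equation}
On the Sobolev space $H^1\oplus L^2$, $\mm H_q$ is a first-order perturbation of $-D^2$. It has compact resolvent and generates an analytic semigroup, while $\mm U$ is bounded. Both $\mm H_0$ and $\mm U$ are symmetric for the bilinear form
\begin{equation}
(\mm f,\mm g)=\int_0^{2\pi}\frac{\dd\theta}{2\pi}\,(f_0g_1+f_1g_0),
\end{equation}
and the transpose of $\mm H_q$ is $\mm H_{-q}$. Put $\kappa=4\sqrt\tau$ and
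\begin{equation}
\mm r=\bigl(\cosh\varphi,\ \tfrac14\varphi\sinh\varphi\bigr),\qquad \varphi=\kappa\cos\tfrac\theta2 .
\label{eq:r}
\end{equation}
Below, $I_\nu$ and $J_\nu$ are the modified and ordinary Bessel functions.

\smallskip\noindent
{\em Theorem:} For every $\tau>0$ the state (\ref{eq:state}) has density $\tau$, so that $\gamma=1/\tau$. Its correlation functions are
\begin{equation}
\langle O\rangle=\frac{(\mm r,\mm O_{2K}\mm T_{2K-1}\cdots\mm T_2\mm O_2\mm T_1\mm O_1\mm r)}{(\mm r,\mm r)},
\label{eq:main}
\end{equation}
where $\mm O_j=\tau\mm U$ for $\psi^\dagger$, $\mm O_j=1$ for $\psi$, and $\mm T_j=\exp[(x_{j+1}-x_j)(\mm H_{q_j}-2\tau)]$. In particular, for all $K\ge1$,
\begin{equation}
g_K\equiv\frac{\langle\psi^{\dagger K}\psi^K\rangle}{n^K}=\frac{I_{2K-1}(8/\sqrt\gamma)}{I_1(8/\sqrt\gamma)} .
\label{eq:gK}
\end{equation}

\noindent
{\em Proof.} Restrict a function and its radial derivative to the circle $u=1/v=e^{\ii\theta}$:
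\begin{equation}
\pi(u^av^b)=e^{\ii d\theta}\,(1,\tfrac s2),\qquad d=a-b,\quad s=a+b .
\end{equation}
This defines a bounded map from $\FF$ to smooth pairs, and its range contains all pairs of trigonometric polynomials. At $y=0$ we have $V_0=\frac14(s^2+3d^2)-\frac s2$ and $ab=\frac14(s^2-d^2)$. Hence
\[
\pi\bigl[(\partial_u\partial_v-V_0)u^av^b\bigr]=e^{\ii d\theta}\bigl(\tfrac s2-d^2,\ \tfrac14d^2-d^2\tfrac s2\bigr).
\]
Moreover $V_q=V_0-qd+\frac12q^2$. Multiplication by $u$ is mapped to $\mm U$, and multiplication by $v$ to $e^{-2\ii\theta}\mm U$. Together these facts give
\begin{equation}
\pi\HH_q=\mm H_q\pi,\qquad \pi u=\mm U\pi .
\label{eq:intertwine}
\end{equation}
Polynomials form a core for $\HH_q$, so $\pi$ also intertwines the semigroups.

Next, $\mm H_0\mm r=2\tau\mm r$. To check this, use $\varphi''=-\varphi/4$, $\varphi'^2=2\tau(1-\cos\theta)$ and $\varphi^2=8\tau(1+\cos\theta)$. The first row reads $r_0''+r_1=\varphi'^2r_0$, which holds. In the second row the terms with $\sinh\varphi$ cancel, and the coefficient of $\cosh\varphi$ is $\varphi'^2/4+\tau\cos\theta-\varphi^2/16=0$.

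It follows that $f\mapsto(\mm r,\pi f)$ is a left eigenvector of $\HH_0$ with eigenvalue $2\tau$. We have $r_0=\sum_dI_{2d}(\kappa)e^{\ii d\theta}$ and $r_1=\frac14\kappa\partial_\kappa r_0$. The value of this functional on $u^av^b$ is therefore
\[
\tfrac s2I_{2d}(\kappa)+\tfrac\kappa4I_{2d}'(\kappa)>0 .
\]
So it is the Perron eigenvector $\ell$, and $p_0=2\tau$.

The pair $\pi r$ is nonzero, because $r$ has positive coefficients. By (\ref{eq:intertwine}), $f\mapsto(\pi r,\pi f)$ is also a left eigenvector with eigenvalue $2\tau$. This eigenvalue is simple and the form is nondegenerate, so $\pi r$ is proportional to $\mm r$. Applying $\pi$ to (\ref{eq:MPO}) now gives (\ref{eq:main}).

At coinciding points, for $K\ge0$,
\begin{align}
(\mm r,\mm U^K\mm r)&=\int_0^{2\pi}\frac{\dd\theta}{2\pi}\,e^{\ii K\theta}\Bigl[\frac\varphi4\sinh2\varphi+\frac K2\cosh^2\!\varphi\Bigr]\nonumber\\
&=\frac\kappa4I_{2K}'(2\kappa)+\frac K4I_{2K}(2\kappa)\nonumber\\
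&=\frac\kappa4I_{2K-1}(2\kappa).
\label{eq:moments}
\end{align}
Since $I_{-1}=I_1$, the cases $K=0$ and $K=1$ show that the density is $\tau$. The other cases give (\ref{eq:gK}). $\square$

\smallskip
We now take $x\ge0$ and introduce the normalized functions $g^{(1)}(x)=\langle\psi^\dagger(0)\psi(x)\rangle/n$ and $g^{(2)}(x)=\langle\psi^\dagger(0)\psi^\dagger(x)\psi(x)\psi(0)\rangle/n^2$. Let $N_x$ be the number of particles in $[0,x]$, and write $[\mm A]=(\mm r,\mm A\mm r)/(\mm r,\mm r)$.

\smallskip\noindent
{\em Corollary:} (i) The one-body density matrix and the momentum distribution are
\begin{equation}
\begin{gathered}
g^{(1)}(x)=\bigl[e^{x(\mm H_1-2\tau)}\mm U\bigr],\\
n(k)=2\tau\,{\rm Re}\bigl[(2\tau+\ii k-\mm H_1)^{-1}\mm U\bigr].
\end{gathered}
\end{equation}
For every $\gamma>0$ one has $g^{(1)}(x)\sim Ae^{-x/\xi}$ with $A>0$ and $1/\xi=2\tau-p_1>0$. Here $p_1$ is the eigenvalue of $\mm H_1$ with largest real part. At strong coupling,
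\begin{equation}
\frac1\xi=2n\Bigl(1-\frac{14}{3\gamma}+O(\gamma^{-3})\Bigr).
\label{eq:xi}
\end{equation}
(ii) The pair correlation $g^{(2)}(x)=[\mm Ue^{x(\mm H_0-2\tau)}\mm U]$ tends to $1$ exponentially. For all sufficiently large $\gamma$ its decay rate is exactly $4n$:
\begin{equation}
g^{(2)}(x)=1-\frac{16\,e^{-4nx}}{\gamma\,I_1(\frac8{\sqrt\gamma})J_1(\frac8{\sqrt\gamma})}+O(e^{-cx/4}).
\label{eq:g2}
\end{equation}
(iii) The counting statistics of an interval is
\begin{equation}
\langle z^{N_x}\rangle=\bigl[e^{x(\mm H_0+(z-1)\tau\mm U-2\tau)}\bigr].
\label{eq:FCS}
\end{equation}
For $z>0$, $x^{-1}\log\langle z^{N_x}\rangle\to2n(\sqrt z-1)$. The static structure factor satisfies $S(0)=\lim_{x\to\infty}{\rm Var}(N_x)/(nx)=\frac12$ for every $\gamma$.

\smallskip\noindent
{\em Proof.} (i) The formula for $g^{(1)}$ is a case of (\ref{eq:main}). Its asymptotics follows from (\ref{eq:MPO}), the positivity of the Perron eigenvectors, and $p_1<p_0$. The function $g^{(1)}$ is real, hence even, and $n(k)$ is the Fourier transform of $ng^{(1)}$. The map $\pi$ sends the Perron vector of $\HH_1$ to a nonzero eigenvector of $\mm H_1$. Conversely, each left eigenvector of $\mm H_1$ pulls back to one of $\HH_1$. This identifies $p_1$.

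At $\tau=0$ the operator $\HH_1$ is triangular, with a simple leading eigenvalue $0$ at $(a,b)=(1,0)$. Perturbation theory is a sum over loops from this point, and every loop carries an even power of $\tau$. The three shortest loops pass through $(2,0),(2,1)$, through $(1,1),(2,1)$, and through $(1,1),(0,0)$. They contribute $\frac43\tau^2$, $4\tau^2$ and $4\tau^2$. Thus $p_1=\frac{28}3\tau^2+O(\tau^4)$, which is (\ref{eq:xi}).

(ii) Exponential convergence follows from the spectral gap of $\HH_0$. The operator $\mm H_0$ is invariant under $(\tau,\theta)\to(-\tau,\theta+\pi)$. It therefore also has the eigenvalue $-2\tau$, with eigenvector
\[
\tilde{\mm r}=(\cos\chi,-\tfrac14\chi\sin\chi),\qquad\chi=\kappa\sin\tfrac\theta2 .
\]
At $\tau=0$ the spectrum of $\mm H_0$ is $-d^2\pm d/2$, $d\in\mathbb Z$. It consists of a double eigenvalue $0$ and of eigenvalues at most $-\frac12$. The perturbation is bounded, so for small $\tau$ only $\pm2\tau$ have real part above $-\frac14$.

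Continuing (\ref{eq:moments}) to imaginary $\kappa$ gives $(\tilde{\mm r},\tilde{\mm r})=-\frac\kappa4J_1(2\kappa)$. From $\cosh\varphi\cos\chi={\rm Re}\cosh(\kappa e^{\ii\theta/2})$ we get
\[
(\mm r,\mm U\tilde{\mm r})=\bigl(\tfrac14\kappa\partial_\kappa+\tfrac12\bigr)\tfrac14\kappa^2=4\tau .
\]
The amplitude of $e^{-4\tau x}$ is $(\mm r,\mm U\tilde{\mm r})^2/\{(\mm r,\mm r)(\tilde{\mm r},\tilde{\mm r})\}$, which proves (\ref{eq:g2}).

(iii) By (\ref{eq:main}), the factorial moment expansion of $\langle z^{N_x}\rangle$ is the Dyson series of (\ref{eq:FCS}). It converges for all $z$, because $\mm U$ is bounded. On $\FF$ the corresponding generator is $\HH_0$ with $\tau u$ replaced by $z\tau u$. Every loop contains equally many steps $u$ and $v$, so its Perron eigenvalue depends only on $z\tau^2$ and equals $2\tau\sqrt z$. This eigenvalue and its projection are analytic near $z=1$. Two derivatives with respect to $\log z$ give ${\rm Var}(N_x)\sim nx/2$. $\square$

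{\em Discussion.--}
We have reduced every equal-time correlation function of the post-quench ensemble to the operator (\ref{eq:circle}) and the elementary vector (\ref{eq:r}). In a Fourier basis $\mm H_q$ is block tridiagonal, with $2\times2$ blocks.

The results reproduce several independent findings. Equation (\ref{eq:gK}) gives $g_K\simeq(16/\gamma)^{K-1}/(2K-1)!$ at strong coupling and $g_K\simeq1-K(K-1)\sqrt\gamma/4$ at weak coupling. For $K=2,3$ these are the four known asymptotes $8/(3\gamma)$, $32/(15\gamma^2)$, $1-\sqrt\gamma/2$ and $1-3\sqrt\gamma/2$ \cite{kormos,DWBC}. As $\gamma\to\infty$, Eqs.~(\ref{eq:xi}) and (\ref{eq:g2}) recover the decay rate $2n$ and the pair correlation $1-e^{-4nx}$ of the impenetrable gas \cite{KCC}. The relations $n=\tau c$ and $S(0)=\frac12$ were observed numerically in Ref.~\cite{DWBC}. The limit of large intervals in (iii) is also accessible to the thermodynamic Bethe ansatz \cite{HR}, whereas (\ref{eq:FCS}) holds for every interval.

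Lemma 1 is not tied to this quench. Further factors of $R$ generate other rational weights, at the cost of one auxiliary oscillator each. Yang-Yang equations with rational driving terms also govern the quantum Toda chain \cite{NS}, and we expect the resulting transfer operators to be closely related to it. The collapse to a circle, however, uses the precise weight $w_0$. It would be interesting to know whether a similar collapse occurs for the N\'eel quench of the $XXZ$ chain, and whether it extends to correlations at unequal times.

\end{document}
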